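\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{genass}[lem]{General Assumption}
\DeclareMathOperator{\rot}{rot}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lt}{\mathsf{L}^2}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\title[A Short Proof of the Low Frequency Limit for Maxwell's Equations]
{A Short Proof of the Low Frequency Limit for Time-Harmonic Maxwell's Equations
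in Exterior Weak Lipschitz Domains with Mixed Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q60, 78A25, 78A30}

\begin{document}

\begin{abstract}
Osterbrink and Pauly have shown that radiating solutions of Maxwell's equations
in an exterior weak Lipschitz domain have a static limit at frequency $\om=0$.
We derive their theorem from one estimate, which compares solutions at two
frequencies. The argument needs no differentiability of the coefficients,
includes the limiting weight, and gives the rate $\mathcal{O}(|\om|)$ in
operator norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\RR^3$ be an exterior weak Lipschitz domain whose boundary is
split into two parts $\Ga_1$ and $\Ga_2$. In a medium with permittivity $\eps$
and permeability $\mu$, the electro-magnetic field $u=(E,H)$ generated by sources
$F,G$ of frequency $\om$ obeys
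\begin{equation}\label{eq:maxwell}
\begin{aligned}
-\rot H+i\om\eps E&=F\quad\text{in }\Om, &\qquad n\times E&=0\quad\text{on }\Ga_1,\\
\rot E+i\om\mu H&=G\quad\text{in }\Om, &\qquad n\times H&=0\quad\text{on }\Ga_2,
\end{aligned}
\end{equation}
together with a radiation condition. For $\om=0$ these equations do not determine
$u$. One must also prescribe $\div\eps E$ and $\div\mu H$, the conditions
$n\cdot\eps E=0$ on $\Ga_2$ and $n\cdot\mu H=0$ on $\Ga_1$, and finitely many
moments. The low frequency problem asks when the solutions of
\eqref{eq:maxwell} tend to such a static solution.

For a perfectly conducting boundary this question was treated by Picard
\cite{Pi84}, and by Pauly \cite{Pa06} for data and inhomogeneities without
compact support. Higher order expansions are due to Ammari and N\'ed\'elec
\cite{AN} and to Pauly \cite{Pa08}. For mixed boundary conditions on weak
Lipschitz domains, Bauer, Pauly, and Schomburg \cite{BPS} extended Weck's
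selection theorem \cite{We}. On this basis Osterbrink and Pauly obtained a
Fredholm alternative for \eqref{eq:maxwell} in \cite{OP19}, and the low frequency
limit in \cite[Theorem 5.5]{OP20}. The latter is the theorem which we reprove.

The proof in \cite{OP20} has three stages. The first is a static solution theory.
It uses weighted Poincar\'e and Maxwell estimates, Helmholtz decompositions,
weighted $\mathsf{H}^1$-regularity near infinity, and the fact that the
Dirichlet-Neumann fields do not depend on the weight within a certain range. The
second is the Fredholm alternative, with the polynomial decay of eigensolutions.
In the third, separate compactness arguments exclude small eigenvalues, bound the
solutions, and identify their limit.

We replace these stages by the following observation. Every static solution, and
every radiating solution of small frequency, satisfies
\begin{equation}\label{eq:idea}
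u=Ku+(\text{a static potential of the data})+\mathcal{O}(|\om|)
\end{equation}
in a weighted norm. Here $K$ is an explicit operator which does not depend on
$\om$ and maps the large weighted space $\Lt_{-2}$ into the unweighted space
$\Lt$. Since $K$ gains decay, one compactness argument shows that $u-Ku$, the
rotations, the divergences, and the moments control $u$. This is done in
Section~\ref{sec:static}. Section~\ref{sec:harmonic} expresses the radiation
condition by a convolution formula. In Section~\ref{sec:low} we obtain
\eqref{eq:idea} by subtracting the Laplace kernel from the Helmholtz kernel. Since
$K$ does not depend on $\om$, we can then estimate the difference of two solutions
with frequencies $\om,\om'$ and data $d,d'$:
\[
\|u-u'\|\leq c\,\big(\|d-d'\|+|\om|\,\|d\|+|\om'|\,\|d'\|\big).
\]
Unique solvability for small frequencies, convergence, and the existence of the
static limit all follow from this inequality.

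The result is stronger than that of \cite{OP20}. The coefficients may be merely
measurable also near infinity, and for data in $\Lt_s$, $1/2<s<3/2$, we obtain
convergence with a rate in $\Lt_{s-2}$ itself. For comparison, the main theorem
of \cite{Pa08} gives a remainder $\mathcal{O}(|\om|)$ for $s>3/2$, full boundary
conditions, and coefficients of class $\mathsf{C}^1$ near infinity.

Several ingredients are borrowed. The cut-off to the whole space, the
representation formula, the use of weighted convolution estimates and of Weck's
theorem, and the idea of taking moments against compactly supported fields are as
in \cite{Pa06,OP20}. Limiting absorption goes back to Eidus \cite{Ei}. Expanding
the free kernel at $\om=0$ is standard for Schr\"odinger operators \cite{JK}.
Treating the inhomogeneity as a polarization under the operator $\nabla\div$, and
comparing with the static kernel, is the method of volume integral equations, see,
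e.g., \cite{IVGF}. Beyond textbook facts, we quote only
Propositions~\ref{pro:weck} and~\ref{pro:free}. No result proved in \cite{OP20}
is used.

\section{Preliminaries}\label{sec:prel}

Let $r:=|x|$, $\xi:=x/r$, $\rho:=(1+r^2)^{1/2}$, $U_\delta:=\{r<\delta\}$, and
$\CC_+:=\{\om\in\CC:\operatorname{Im}\om\geq0\}$. Constants $c$ never depend on
the frequency, the data, or the solutions.

\begin{genass}\label{ass}\mbox{}
\begin{itemize}
\item $\Om\subset\RR^3$ is a domain with compact complement and boundary $\Ga$,
the set $\Ga_1\subset\Ga$ is relatively open, and
$\Ga_2:=\Ga\setminus\overline{\Ga}_1$. The boundary and the interface can locally
be flattened by bi-Lipschitz charts, as in \cite[Definitions 2.3 and 2.5]{BPS}.
\item $\eps,\mu\in\mathsf{L}^\infty(\Om;\RR^{3\times3})$ are symmetric and
uniformly positive definite, and $\eps-\eps_0$, $\mu-\mu_0$ are
$\mathcal{O}(r^{-2})$ at infinity for some numbers $\eps_0,\mu_0>0$.
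\item The weights $1/2<s<3/2$ and $t:=s-2\in(-3/2,-1/2)$ are fixed.
\end{itemize}
\end{genass}

This covers the coefficients of \cite{OP20}, where the perturbations are
$\mathcal{O}(r^{-\kappa})$ with $\kappa>2$ and have, outside a ball, continuous
derivatives of order $\mathcal{O}(r^{-1-\kappa})$. Replacing $(E,H)$, $(F,G)$,
$(\eps,\mu)$, $\om$ by
\[
(\sqrt{\eps_0}E,\sqrt{\mu_0}H),\qquad(\sqrt{\mu_0}F,\sqrt{\eps_0}G),\qquad
(\eps/\eps_0,\mu/\mu_0),\qquad\sqrt{\eps_0\mu_0}\,\om
\]
preserves \eqref{eq:maxwell} and multiplies divergences and moments by constants.
Hence we assume $\eps_0=\mu_0=1$. For pairs $u=(E,H)$ we write
\[
\M u:=(-\rot H,\rot E),\qquad\Xi u:=(-\xi\times H,\xi\times E),\qquad
\La u:=(\eps E,\mu H),
\]
and we let $\div$ and $\nabla$ act on both entries of a pair. Then
$\M^2=\Delta-\nabla\div$.

On $\Om$ or $\RR^3$, the space $\Lt_\tau$ has the norm
$\|u\|_\tau:=\|\rho^\tau u\|_{\Lt}$, and $\scp{\cdot}{\cdot}$ is the unweighted
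inner product. Let $\mathsf{C}^\infty_{\Ga_j}$ consist of the restrictions to
$\Om$ of those test functions or fields on $\RR^3$ whose support has positive
distance from $\Ga_j$. Its closures in the norms $\|E\|_\tau+\|\rot E\|_\tau$ and
$\|E\|_\tau+\|\div E\|_\tau$ are $\R_{\tau,\Ga_j}$ and $\D_{\tau,\Ga_j}$. We put
\[
\R_\tau:=\R_{\tau,\Ga_1}\times\R_{\tau,\Ga_2},\qquad
\D_\tau:=\D_{\tau,\Ga_2}\times\D_{\tau,\Ga_1},\qquad
\X_\tau:=\R_\tau\cap\La^{-1}\D_\tau,
\]
and use on the Hilbert space $\X_\tau$ the equivalent norm
$\|u\|_{\X_\tau}:=\|u\|_\tau+\|\M u\|_\tau+\|\div\La u\|_\tau$. For any of these
scales, $V_{<\sigma}:=\bigcap_{\tau<\sigma}V_\tau$ and
$V_{>\sigma}:=\bigcup_{\tau>\sigma}V_\tau$.

Choose $\hat r$ with $\RR^3\setminus\Om\subset U_{\hat r}$ and a smooth function
$\tilde\eta:\RR\to[0,1]$ which vanishes near $(-\infty,1]$ and equals $1$ on
$[2,\infty)$. Set $\eta_\delta:=\tilde\eta(r/\delta)$ for $\delta\geq\hat r$, and
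$\eta:=\eta_{\hat r}$.

\begin{pro}[Bauer, Pauly, Schomburg]\label{pro:weck}
Let $\tau\in\RR$ and $\{j,j'\}=\{1,2\}$.
\begin{enumerate}
\item[(i)] A field $E$ with $E,\rot E\in\Lt_\tau$ lies in $\R_{\tau,\Ga_j}$ if
and only if $\scp{\rot E}{\Phi}=\scp{E}{\rot\Phi}$ for all fields
$\Phi\in\mathsf{C}^\infty_{\Ga_{j'}}$. A field $F$ with $F,\div F\in\Lt_\tau$
lies in $\D_{\tau,\Ga_j}$ if and only if
$\scp{\div F}{\chi}=-\scp{F}{\nabla\chi}$ for all functions
$\chi\in\mathsf{C}^\infty_{\Ga_{j'}}$.
\item[(ii)] The embedding $\X_\tau\hookrightarrow\Lt_\sigma$ is compact for
$\sigma<\tau$.
\end{enumerate}
\end{pro}

For bounded domains this is proved in \cite[Section 4]{BPS}. It passes to $\Om$ by
writing $u=(1-\eta_\delta)u+\eta_\delta u$, cf.\ \cite[Lemmas 2.2 and 3.3]{OP19}.
The first part lives in $\Om\cap U_{3\delta}$ and vanishes near the outer sphere.
The second can be approximated by truncation and mollification, and
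$\|\eta_\delta u\|_\sigma\leq\delta^{\sigma-\tau}\|u\|_\tau$.

By (i) the boundary conditions do not depend on the weight, which we use without
further mention, and $\M$ with domain $\R_0$ is skew-adjoint in $\Lt$. Moreover,
for $u\in\R_\tau$ and every $b\in\R_0$ with bounded support and $\M b=0$,
\begin{equation}\label{eq:complex}
\M u\in\D_\tau,\qquad\div\M u=0,\qquad\scp{\M u}{b}=0.
\end{equation}
Indeed, this holds for test fields $u$ and extends by continuity.

For $\om\in\CC_+$ let $\phi_\om:=-e^{i\om r}/(4\pi r)$. This is a fundamental
solution of $\Delta+\om^2$, and $|\phi_\om|\leq1/r$.

\begin{pro}\label{pro:free}
The following holds for scalar functions on $\RR^3$.
\begin{enumerate}
\item[(i)] \textup{(Stein, Weiss \cite{SW})} If $0\leq\sigma,\tau<3/2$ and
$\sigma+\tau>0$, then $\|r^{\sigma+\tau-3}*h\|_{-\tau}\leq c\,\|h\|_\sigma$. In
particular,
\begin{equation}\label{eq:sw}
\|r^{-1}*h\|_t\leq c\,\|h\|_s,\qquad
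\|r^{-2}*h\|_{\sigma-1}\leq c\,\|h\|_\sigma\quad(\sigma=\tfrac12,\,1).
\end{equation}
\item[(ii)] \textup{(Ikebe, Sait\=o \cite{IS})} If $\om\in\RR\setminus\{0\}$ and
$h\in\Lt_{>1/2}$, then $w:=\phi_\om*h$ satisfies $w\in\Lt_{<-1/2}$ and
$\nabla w-i\om\xi w\in\Lt_{>-1/2}$.
\end{enumerate}
\end{pro}

In \cite{SW} the weights are powers of $r$, which implies (i) as $r\leq\rho$.
Part (ii) is the Sommerfeld condition for the free Helmholtz equation at a fixed
frequency. We need no uniformity in $\om$ from it.

For a finite sum $q=\sum\partial^\alpha h_\alpha$ with
$h_\alpha\in\Lt_{>1/2}(\RR^3)$ we define the tempered distribution
$\phi_\om*q:=\sum\partial^\alpha(\phi_\om*h_\alpha)$. If $\chi$ is a test
function, then $\phi_\om*\chi$ and its derivatives are bounded by multiples of
$\rho^{-1}\in\Lt_{<-1/2}$, uniformly in $\om$. So Fubini's theorem gives
$(\phi_\om*q)(\chi)=\lim_{\delta\to\infty}q\big((1-\eta_\delta)(\phi_\om*\chi)\big)$.
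Thus $\phi_\om*q$ depends only on $q$, and $\phi_\om*$ commutes with derivatives.

The next lemma is a form of the classical theorems of Liouville and Rellich.

\begin{lem}\label{lem:liouville}
Let $\om\in\RR$ and $(\Delta+\om^2)y=0$ in $\RR^3$. Suppose $y\in\Lt_\tau$, where
$\tau=-3/2$ if $\om=0$ and $\tau=-1/2$ otherwise. Then $y=0$.
\end{lem}

\begin{proof}
The function $y$ is smooth, and its mean over the sphere of radius $R$ about $x$
is $y(x)\sin(\om R)/(\om R)$, where the quotient is $1$ for $\om=0$. By the
Cauchy-Schwarz inequality,
\[
\|y\|_\tau^2\geq c_x\,|y(x)|^2\int_1^\infty R^{2\tau+2}
\Big(\frac{\sin\om R}{\om R}\Big)^2\,dR
\]
with $c_x>0$. The integral diverges in both cases.
\end{proof}

Finally we record the effect of a cut-off. Let $\om\in\CC_+$ and let
$u\in\Lt_{>-3/2}(\Om)$ satisfy
\begin{equation}\label{eq:system}
(\M+i\om\La)u=J,\qquad\div\La u=Q
\end{equation}
with $J,Q\in\Lt_s$. Let $C:=\M\eta-\eta\M=(\partial_r\eta)\,\Xi$, a bounded matrix
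field with compact support. Extending by zero to $\RR^3$, we put
\begin{equation}\label{eq:cut}
v:=\eta u,\quad p:=(\La-1)\eta u,\quad h:=\eta J+Cu-i\om p,\quad
k:=\eta Q+\nabla\eta\cdot\La u.
\end{equation}
Then $(\M+i\om)v=h$ and $\div v=k-\div p$. Applying $\M-i\om$ to the first
equation yields
\begin{equation}\label{eq:helm}
(\Delta+\om^2)v=q:=(\M-i\om)h+\nabla k-\nabla\div p\qquad\text{in }\RR^3.
\end{equation}
As $|\La-1|\leq c\rho^{-2}$, we have $h,k,p\in\Lt_{>1/2}$. If $u\in\Lt_t$, then
$h,k,p\in\Lt_s$, and for $|\om|\leq1$
\begin{equation}\label{eq:hkp}
\|h\|_s+\|k\|_s+\|p\|_s\leq c\,\big(\|u\|_t+\|J\|_s+\|Q\|_s\big).
\end{equation}

\section{The Static Problem $\om=0$}\label{sec:static}

\subsection{A Representation Formula}

Let
\[
T(h,k,p):=\phi_0*(\M h+\nabla k-\nabla\div p).
\]
The kernels acting on $h$ and $k$ are bounded by $c\,r^{-2}$. The map
$p\mapsto\nabla\div\phi_0*p$ is the Fourier multiplier $zz^{\top}/|z|^2$, so it
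extends boundedly to $\Lt$. Hence \eqref{eq:sw} gives
\begin{equation}\label{eq:T}
\|T(h,k,p)\|_{\sigma-1}\leq c\,\big(\|h\|_\sigma+\|k\|_\sigma+\|p\|_0\big)
\qquad(\sigma=\tfrac12,\,1).
\end{equation}
Restricting to $\Om$, we define
\[
Ku:=(1-\eta)u+T\big(Cu,\nabla\eta\cdot\La u,(\La-1)\eta u\big),\qquad
P(J,Q):=T(\eta J,\eta Q,0).
\]
The factors $1-\eta$, $C$, and $\nabla\eta$ have bounded support. So \eqref{eq:T},
with $\sigma=1$ and $\sigma=1/2$ respectively, shows that
\begin{equation}\label{eq:KP}
K:\Lt_{-2}\longrightarrow\Lt\qquad\text{and}\qquad
P:\Lt_s\times\Lt_s\longrightarrow\Lt_{-1/2}\qquad\text{are bounded.}
\end{equation}
For the fields in \eqref{eq:cut}, linearity gives
\begin{equation}\label{eq:split}
(1-\eta)u+T(h,k,p)=Ku+P(J,Q)-i\om\,T(p,0,0)\qquad\text{in }\Om.
\end{equation}

\begin{lem}\label{lem:static}
Let $u\in\Lt_{-1}$ solve \eqref{eq:system} with $\om=0$ and $J,Q\in\Lt_s$. Then
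$u=Ku+P(J,Q)$. In particular, $u\in\Lt_{-1/2}$.
\end{lem}

\begin{proof}
By \eqref{eq:helm} and \eqref{eq:T}, the field $v-T(h,k,p)$ is harmonic and lies
in $\Lt_{-1}$. It vanishes by Lemma~\ref{lem:liouville}. Now use
\eqref{eq:split}.
\end{proof}

\subsection{Dirichlet-Neumann Fields and Moments}

The Dirichlet-Neumann fields are the elements of
\[
\mathscr{H}=\mathscr{H}_1\times\mathscr{H}_2:=\{u\in\X_0:\M u=0,\ \div\La u=0\}.
\]
For $j=1,2$ let $B_{j,1},\dots,B_{j,N_j}\in\R_{0,\Ga_j}$ be irrotational fields
with bounded support. They define the moments
\[
\beta(F,G):=\big((\scp{F}{B_{1,\ell}})_\ell,\,(\scp{G}{B_{2,\ell}})_\ell\big)
\in\CC^{N_1+N_2},
\]
which are continuous on every $\Lt_\tau$. We call the two families
\emph{separating} if $u\in\mathscr{H}$ and $\beta(\La u)=0$ imply $u=0$.

\begin{lem}\label{lem:B}
The space $\mathscr{H}$ is finite dimensional, and there are separating families
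with $N_j=\dim\mathscr{H}_j$.
\end{lem}

\begin{proof}
For $u\in\mathscr{H}$, Lemma~\ref{lem:static} gives
$\|u\|_{\X_0}=\|Ku\|_0\leq c\,\|u\|_{-2}$. By Proposition~\ref{pro:weck}\,(ii) the
unit ball of $\mathscr{H}$ is compact, so $\dim\mathscr{H}<\infty$.

Let $E\in\mathscr{H}_1$. On the simply connected set $\{r>\hat r\}$ we have
$E=\nabla a$ with $a\in\mathsf{H}^1_{\mathrm{loc}}$. For $\delta>\hat r$ let
$a_\delta$ be the mean of $a$ over $\{\delta<r<2\delta\}$, and consider the usual
truncation
\[
E_\delta:=E-\nabla\big(\eta_\delta(a-a_\delta)\big)
=(1-\eta_\delta)E-(a-a_\delta)\nabla\eta_\delta.
\]
It belongs to the space $V$ of irrotational fields in $\R_{0,\Ga_1}$ with bounded
support. Since $|\nabla\eta_\delta|\leq c/\delta$, the scaled Poincar\'e
inequality on the annulus yields
$\|E-E_\delta\|_0\leq c\,\|E\|_{\Lt(\{r>\delta\})}\to0$.

Let $\pi$ be the projection onto $\mathscr{H}_1$ which is orthogonal for
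$\scp{\eps\,\cdot}{\cdot}$. We have shown that the subspace $\pi V$ is dense in
$\mathscr{H}_1$, hence equal to it. Choose $B_{1,\ell}\in V$ such that the
$\pi B_{1,\ell}$ form a basis. As
$\scp{\eps E}{B_{1,\ell}}=\scp{\eps E}{\pi B_{1,\ell}}$ for $E\in\mathscr{H}_1$,
these moments vanish only for $E=0$. The same argument applies to
$\mathscr{H}_2$.
\end{proof}

From now on we fix arbitrary separating families. In particular, one may take
those of \cite[Theorem 3.11]{OP20}. \emph{Data} are triples
$d=(J,Q,Z)\in\Lt_s\times\Lt_s\times\CC^{N_1+N_2}$, with norm
$\|d\|:=\|J\|_s+\|Q\|_s+|Z|$.

\begin{defi}
A static solution with data $d=(J,Q,Z)$ is a field $u\in\X_{-1}$ with $\M u=J$,
$\div\La u=Q$, and $\beta(\La u)=Z$.
\end{defi}

By Lemma~\ref{lem:static}, static solutions lie in $\X_{-1/2}\subset\X_t$.

\subsection{A Maxwell Estimate}

The following estimate is proved by the familiar argument of Peetre and Tartar.

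\begin{lem}\label{lem:estimate}
For all $u\in\X_t$,
\[
\|u\|_{\X_t}\leq c\,\big(\|u-Ku\|_t+\|\M u\|_t+\|\div\La u\|_t+|\beta(\La u)|\big).
\]
\end{lem}

\begin{proof}
Otherwise there are $u_n$ with $\|u_n\|_{\X_t}=1$ for which all four terms on the
right tend to zero. Since $t>-2$, Proposition~\ref{pro:weck}\,(ii) lets us assume
$u_n\to u$ in $\Lt_{-2}$. Then $Ku_n\to Ku$ in $\Lt$ by \eqref{eq:KP}, and so
$u_n=Ku_n+(u_n-Ku_n)\to Ku$ in $\Lt_t$. Thus $u=Ku\in\Lt$ and $u_n\to u$ in
$\X_t$, with $\M u=0$, $\div\La u=0$, and $\beta(\La u)=0$. Hence
$u\in\mathscr{H}$, and $u=0$ because the families are separating. This contradicts
$\|u\|_{\X_t}=1$.
\end{proof}

\section{The Time-Harmonic Problem $\om\neq0$}\label{sec:harmonic}

We use the solution concept of \cite[Theorem 4.1, Definition 4.2]{OP20}, which
after our normalization reads as follows.

\begin{defi}
Let $\om\in\CC_+\setminus\{0\}$. A solution $u$ of $(\M+i\om\La)u=J$ is called
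radiating if $u\in\R_0$ in the case $\om\notin\RR$, and if $u\in\R_{<-1/2}$ and
$(1+\Xi)u\in\Lt_{>-1/2}$ in the case $\om\in\RR$.
\end{defi}

For $\om\notin\RR$ and $J\in\Lt$ there is exactly one radiating solution, since
$\La^{-1}\M$ is skew-adjoint with respect to $\scp{\La\,\cdot}{\cdot}$.

Let $J\in\D_s$, and let $u\in\R_t$ solve $(\M+i\om\La)u=J$. Applying
\eqref{eq:complex} to $i\om\La u=J-\M u$, we find $u\in\X_t$ and
\begin{equation}\label{eq:full}
(\M+i\om\La)u=J,\qquad\div\La u=Q,\qquad\beta(\La u)=Z,
\end{equation}
where
\[
(J,Q,Z)=d_\om(J):=\big(J,\,-i\om^{-1}\div J,\,-i\om^{-1}\beta(J)\big).
\]

\begin{lem}\label{lem:rad}
Let $\om\in\CC_+\setminus\{0\}$ and $J\in\D_s$, let $u\in\R_t$ solve
$(\M+i\om\La)u=J$, and define $v$ and $q$ by \eqref{eq:cut} and \eqref{eq:helm}.
If $u$ is radiating, then $v=\phi_\om*q$. For real $\om$ the converse holds as
well.
\end{lem}

\begin{proof}
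Both $v$ and $w:=\phi_\om*q$ are tempered solutions of \eqref{eq:helm}. If
$\om\notin\RR$, the symbol $\om^2-|z|^2$ has no zeros, and so $v=w$.

Let $\om$ be real. From \eqref{eq:helm} and $(\M+i\om)v=h$ we get
$(\M+i\om)q=(\Delta+\om^2)h$. Convolution with $\phi_\om$ gives $(\M+i\om)w=h$.
We claim that
\begin{equation}\label{eq:wrad}
w\in\Lt_{<-1/2},\qquad(1+\Xi)w\in\Lt_{>-1/2}.
\end{equation}
Choose a Schwartz function $m$ whose Fourier transform $\hat m$ equals $1$ near
the sphere $|z|=|\om|$. The Fourier transform of $w-m*w$ is
$(1-\hat m)\hat q/(\om^2-|z|^2)$, and $q\in\mathsf{H}^{-2}(\RR^3)$. Hence
$w-m*w\in\Lt$, and it suffices to prove \eqref{eq:wrad} for
$\tilde w:=m*w=\phi_\om*(m*q)$. Convolution with a Schwartz function preserves
$\Lt_s$, so $m*q\in\Lt_s$. Proposition~\ref{pro:free}\,(ii), applied to each
component, yields $\tilde w\in\Lt_{<-1/2}$ and
$(\M-i\om\Xi)\tilde w\in\Lt_{>-1/2}$. Subtracting the latter field from
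$(\M+i\om)\tilde w=m*h\in\Lt$ proves \eqref{eq:wrad}.

If $v=w$, then \eqref{eq:wrad} and $\M u=J-i\om\La u$ show that $u$ is radiating.

Now let $u$ be radiating, and put $y:=v-w$. Then $(\Delta+\om^2)y=0$, so $y$ is
smooth. Moreover, $\M y=-i\om y$ and $(1+\Xi)y\in\Lt_{>-1/2}$. The coefficient
matrices of $\M$ are real and symmetric, so Gauss' theorem gives Poynting's
identity
\[
\int_{\partial U_R}\Xi y\cdot\bar y=2\operatorname{Re}\int_{U_R}\M y\cdot\bar y=0.
\]
Thus $\int_{\partial U_R}|y|^2=\int_{\partial U_R}(1+\Xi)y\cdot\bar y$, and
therefore $\|y\|_{\Lt(\partial U_R)}\leq\|(1+\Xi)y\|_{\Lt(\partial U_R)}$ for all
$R>0$. It follows that $y\in\Lt_{-1/2}$, and $y=0$ by Lemma~\ref{lem:liouville}.
\end{proof}

\section{Low Frequency Asymptotics $\om\to0$}\label{sec:low}

We call $u$ a \emph{solution for $(\om,d)$} if either $\om=0$ and $u$ is a static
solution with data $d$, or $\om\in\CC_+\setminus\{0\}$, $d=d_\om(J)$ with
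$J\in\D_s$, and $u$ is a radiating solution of $(\M+i\om\La)u=J$. In both cases
$u\in\X_t$ and \eqref{eq:full} holds. Here is the precise form of
\eqref{eq:idea}.

\begin{lem}\label{lem:key}
Let $u$ be a solution for $(\om,d)$, where $|\om|\leq1$ and $d=(J,Q,Z)$. Then
\[
\|u-Ku-P(J,Q)\|_t\leq c\,|\om|\,\big(\|u\|_t+\|d\|\big).
\]
\end{lem}

\begin{proof}
For $\om=0$ this is Lemma~\ref{lem:static}. Otherwise
$u=(1-\eta)u+\phi_\om*q$ by Lemma~\ref{lem:rad}. With $\psi:=\phi_\om-\phi_0$,
\eqref{eq:helm} and \eqref{eq:split} turn this into
\begin{equation}\label{eq:remainder}
u-Ku-P(J,Q)=\psi*(\M h+\nabla k-\nabla\div p)-i\om\,\phi_\om*h-i\om\,T(p,0,0).
\end{equation}
We have $\psi=-\gamma(r)/(4\pi)$, where
\[
\gamma(r):=\frac{e^{i\om r}-1}{r}=i\om\int_0^1e^{i\om r\lambda}\,d\lambda.
\]
The integral gives $|\gamma|\leq|\om|$ and $|\gamma'|\leq|\om|^2/2$.
Differentiating $r\gamma$ gives $r\gamma'+\gamma=i\om e^{i\om r}$ and
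$r\gamma''+2\gamma'=-\om^2e^{i\om r}$. Hence $|\gamma'|\leq2|\om|/r$ and
$|\gamma''|\leq2|\om|^2/r$. The Hessian of $\gamma(r)$ is
$\gamma''\xi\xi^\top+r^{-1}\gamma'(1-\xi\xi^\top)$, so
\[
|\nabla\psi|+|\nabla^2\psi|+|\om\phi_\om|\leq c\,|\om|/r.
\]
As $\psi$ and $\nabla\psi$ are bounded, these pointwise derivatives are also the
distributional ones. The first two terms on the right of \eqref{eq:remainder} are
therefore bounded pointwise by $c\,|\om|\,r^{-1}*(|h|+|k|+|p|)$. Apply
\eqref{eq:sw} to them and \eqref{eq:T} with $\sigma=1/2$ to the third term. The
assertion then follows from \eqref{eq:hkp}.
\end{proof}

\begin{theo}\label{thm:stability}
There are $\tilde\om,c>0$ such that the following holds on
$\CC_{+,\tilde\om}:=\{\om\in\CC_+:|\om|\leq\tilde\om\}$.
\begin{enumerate}
\item[(i)] If $u$ and $u'$ are solutions for $(\om,d)$ and $(\om',d')$ with
$\om,\om'\in\CC_{+,\tilde\om}$, then
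\begin{align}
\|u\|_{\X_t}&\leq c\,\|d\|,\label{eq:bound}\\
\|u-u'\|_{\X_t}&\leq c\,\big(\|d-d'\|+|\om|\,\|d\|+|\om'|\,\|d'\|\big).
\label{eq:two}
\end{align}
\item[(ii)] For every $\om\in\CC_{+,\tilde\om}\setminus\{0\}$ and $J\in\D_s$, the
equation $(\M+i\om\La)u=J$ has exactly one radiating solution
$u=:\mathcal{L}_\om J$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Let $|\om|,|\om'|\leq1$ and $e:=u-u'$. By \eqref{eq:full},
\[
\M e=J-J'-i\om\La u+i\om'\La u',\qquad\div\La e=Q-Q',\qquad\beta(\La e)=Z-Z'.
\]
Moreover, $e-Ke$ differs from $P(J-J',Q-Q')$ by the two remainders estimated in
Lemma~\ref{lem:key}. So Lemma~\ref{lem:estimate} and \eqref{eq:KP} give
\begin{equation}\label{eq:pre}
\|u-u'\|_{\X_t}\leq c_0\Big(\|d-d'\|+|\om|\big(\|u\|_t+\|d\|\big)
+|\om'|\big(\|u'\|_t+\|d'\|\big)\Big).
\end{equation}
Put $\tilde\om:=\min\{1,1/(2c_0)\}$. Taking $u'=0$, $d'=0$ and absorbing
$c_0|\om|\,\|u\|_t$, we obtain \eqref{eq:bound}. Inserting \eqref{eq:bound} for
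$u$ and $u'$ into \eqref{eq:pre} gives \eqref{eq:two}.

(ii) Uniqueness follows from \eqref{eq:bound}, and existence is known for
$\om\notin\RR$. For real $\om$ choose nonreal $\om_j\in\CC_{+,\tilde\om}$ with
$\om_j\to\om$. The data $d_{\om_j}(J)$ are bounded. By \eqref{eq:bound} we may
assume that $u_j:=\mathcal{L}_{\om_j}J$ converges weakly in $\X_t$ to some $u$,
and then $(\M+i\om\La)u=J$. The fields $h_j,k_j,p_j$ from \eqref{eq:cut} converge
weakly in $\Lt_s$ to the fields $h,k,p$ belonging to $u$. For each test function
$\chi$ we have $\phi_{\om_j}*\chi\to\phi_\om*\chi$ in $\Lt_{-s}$, by dominated
convergence with a multiple of $\rho^{-1}$ as majorant. Hence
$\phi_{\om_j}*h_j\to\phi_\om*h$ as distributions, and likewise for $k_j$ and
$p_j$. The identity $\eta u_j=\phi_{\om_j}*q_j$ of Lemma~\ref{lem:rad} thus passes
to the limit. By the converse part of that lemma, $u$ is radiating.
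\end{proof}

The main theorem now follows from the completeness of $\X_t$.

\begin{theo}\label{thm:main}
Let General Assumption~\ref{ass} hold. Let
$\om_n\in\CC_{+,\tilde\om}\setminus\{0\}$ tend to zero, and let
$(F_n,G_n)\in\D_{s,\Ga_2}\times\D_{s,\Ga_1}$ satisfy
\begin{align*}
(F_n,G_n)&\longrightarrow(F,G)&&\text{in }\Lt_s\times\Lt_s,\\
-i\om_n^{-1}(\div F_n,\div G_n)&\longrightarrow(f,g)&&\text{in }\Lt_s\times\Lt_s,\\
-i\om_n^{-1}\scp{F_n}{B_{1,\ell}}&\longrightarrow\zeta_\ell&&(\ell=1,\dots,N_1),\\
-i\om_n^{-1}\scp{G_n}{B_{2,\ell}}&\longrightarrow\theta_\ell&&(\ell=1,\dots,N_2).
\end{align*}
Then the static problem
\begin{align*}
\rot E&=G,&\div\eps E&=f,&\scp{\eps E}{B_{1,\ell}}&=\zeta_\ell\quad(\ell=1,\dots,N_1),\\
-\rot H&=F,&\div\mu H&=g,&\scp{\mu H}{B_{2,\ell}}&=\theta_\ell\quad(\ell=1,\dots,N_2)
\end{align*}
has exactly one solution $u=(E,H)\in\X_{-1}$. For every $\tilde t\leq t=s-2$, the
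radiating solutions $u_n:=\mathcal{L}_{\om_n}(F_n,G_n)$ converge to $u$ in
\[
\X_{\tilde t}=\big(\R_{\tilde t,\Ga_1}\cap\eps^{-1}\D_{\tilde t,\Ga_2}\big)\times
\big(\R_{\tilde t,\Ga_2}\cap\mu^{-1}\D_{\tilde t,\Ga_1}\big).
\]
More precisely, with $d_n:=d_{\om_n}(F_n,G_n)$ and
$d:=\big((F,G),(f,g),(\zeta,\theta)\big)$,
\begin{equation}\label{eq:rate}
\|u_n-u\|_{\X_t}\leq c\,\big(\|d_n-d\|+|\om_n|\,\|d_n\|\big).
\end{equation}
\end{theo}

\begin{proof}
The hypotheses say that $d_n\to d=:(J,Q,Z)$. By \eqref{eq:two}, $(u_n)$ is a
Cauchy sequence in $\X_t$. Let $u$ be its limit. Passing to the limit in
\eqref{eq:full} gives the static equations. Passing to the limit in
Lemma~\ref{lem:key} gives $u=Ku+P(J,Q)$, which lies in $\Lt_{-1/2}$ by
\eqref{eq:KP}. So $u\in\X_{-1}$ is a static solution with data $d$. It is the only
one by \eqref{eq:bound}. Finally, \eqref{eq:rate} is \eqref{eq:two} with
$\om'=0$.
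\end{proof}

\begin{rem}
Theorem~\ref{thm:main} contains \cite[Theorem 5.5]{OP20}, which asserts
convergence for $\tilde t<t$. The choice of the radius $\tilde\om$ affects only
finitely many terms of the sequence. In \cite{OP20} the magnetic equation is
printed as $\rot H=F$. The sign above is the one forced by the equation
$(\M+i\om\La)(E,H)=(F,G)$, which defines the solution operator both there and
here.
\end{rem}

\begin{cor}
For $J\in\D_s$ with $\div J=0$ and $\beta(J)=0$ there is exactly one static
solution $\mathcal{L}_0J$ with data $(J,0,0)$, and
\[
\|\mathcal{L}_\om J-\mathcal{L}_0J\|_{\X_t}\leq c\,|\om|\,\|J\|_s
\qquad\text{for all }\om\in\CC_{+,\tilde\om}\setminus\{0\}.
\]
Thus $\mathcal{L}_\om\to\mathcal{L}_0$ in operator norm on this space. The order
$|\om|$ is exact for every $J\neq0$.
\end{cor}

\begin{proof}
Here $d_\om(J)=(J,0,0)$ for all $\om$, so Theorem~\ref{thm:main} and
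\eqref{eq:two} apply. The last assertion follows from
$\M(\mathcal{L}_\om J-\mathcal{L}_0J)=-i\om\La\mathcal{L}_\om J$ and
$\mathcal{L}_\om J\to\mathcal{L}_0J\neq0$.
\end{proof}

\end{document}
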